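\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amsfonts,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{\textit{et al.}}
\newcommand{\Reduce}{\textsc{Reduce}}
\nolinenumbers
\title{On the Gromov Hyperbolicity of a Planar Graph}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gromov hyperbolicity $\delta$ of a graph measures how far its shortest path metric is from a tree metric. The known $(1+\eps)$-approximation of $\delta$ needs at least cubic time, even when the graph is planar.
We give a deterministic algorithm that computes a $(1+\eps)$-approximation of the hyperbolicity of an unweighted planar graph with $n$ vertices in $n\cdot(\eps^{-1}\log n)^{O(1)}$ time, together with four vertices that witness it. The same method computes $\delta$ exactly in $n\cdot((\delta+1)\log n)^{O(1)}$ time.
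Our approach loosely resembles a technique of Driemel, van der Hoog and Rotenberg for the Fr\'echet distance: we restrict a dynamic program to windows whose length is governed by the answer, and we compress each window to a few vertices.

Finally, we extend both results to every class of graphs that excludes a fixed apex graph as a minor, which covers graphs of bounded genus and graphs of bounded treewidth. By known lower bounds, neither result extends to all sparse graphs unless the Strong Exponential Time Hypothesis fails.
\end{abstract}

\section{Introduction}

Gromov hyperbolicity~\cite{gromov} is a standard measure of how tree-like a metric space is. Four points can be split into two pairs in three ways, and each way gives a sum of two distances. In a tree, the two largest sums are equal. The hyperbolicity $\delta$ is half of the largest gap that occurs between them. Many real networks have small hyperbolicity~\cite{abuata}. Its value explains why traffic concentrates in a small core~\cite{core}, and it bounds the error of fast algorithms for diameters, centres and distances~\cite{chepoi08}.

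Given all distances, the definition yields an $O(n^4)$ time algorithm. Fournier, Ismail and Vigneron~\cite{fournier} improved this to $O(n^{3.69})$. Duan~\cite{duan} obtained a $(1+\eps)$-approximation in $O(\eps^{-1}n^{3.38})$ time and a $(2+\eps)$-approximation in $O(\eps^{-1}n^{2.38})$ time. These algorithms use fast matrix multiplication, and the first two would take cubic time even if matrices could be multiplied in quadratic time. Chalopin \etal~\cite{chalopin} name fast and accurate approximation of hyperbolicity as an important open question. They achieve a factor $8$, with an additive term $1$, in $O(nm)$ time for graphs with $m$ edges.

\subparagraph{Conditional lower bounds for hyperbolicity.}
Under the Strong Exponential Time Hypothesis, hyperbolicity cannot be computed in truly subquadratic time~\cite{borassi,fluschnik}. The hard instances have a near-linear number of edges and constant diameter. Their hyperbolicity is thus a bounded multiple of $\frac12$, so the lower bound also excludes approximation schemes.

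\subparagraph{Avoiding lower bounds.}
Fluschnik \etal~\cite{fluschnik} ask which structure in the input allows for linear time, and give such algorithms for parameters such as the vertex cover number. Cohen \etal~\cite{cohen} give a linear time algorithm for outerplanar graphs. Kisfaludi-Bak \etal~\cite{kisfaludi} show that planar graphs of small hyperbolicity have small separators, and derive approximation schemes for other problems on these graphs. For the hyperbolicity of a planar graph itself, we know of no bounds better than the general ones.

In contrast, the diameter of a planar graph has near-linear time approximation schemes~\cite{weimann,chan}. These round distances to a small fraction of the diameter. For hyperbolicity such rounding is too coarse: $\delta$ is a difference of distances, and it may be constant while the distances are linear in $n$.

\subparagraph{Windows and compression.}
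Driemel, van der Hoog and Rotenberg~\cite{dhr} face a similar obstacle for the Fr\'echet distance between a shortest path and a walk, which may also be tiny compared to the input. They show that each vertex of the walk interacts only with a \emph{window} of the path, whose length is proportional to the answer. They compress the path at a resolution proportional to the answer, so that few vertices remain in each window. Their dynamic program visits only these vertices and uses the distances perceived by an approximate oracle.

Our dynamic program on a tree loosely resembles this plan and borrows its terms, with short separators as windows. Several of our ingredients are known. Portals on separating paths, and the distance oracles built from them, are standard~\cite{thorup}. Bounding the number of distance patterns through VC-dimension is due to Li and Parter~\cite{liparter}, and to Le and Wulff-Nilsen~\cite{lewn} in the form that we need. Tree spanners were related to treewidth by Dragan, Fomin and Golovach~\cite{dfg}. Our control of rounding errors is a variant of union by size.

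\subparagraph{Contribution and organisation.}
We give the first near-linear time approximation scheme for the hyperbolicity of a planar graph. Section~\ref{sec:prelim} contains the definitions and the tools that we cite. In Section~\ref{sec:layout} we arrange the vertices of a planar graph in a tree, such that every cut of the tree has a window of length $O((\delta+1)\log^2 n)$. In Section~\ref{sec:approx} we show that a polylogarithmic number of vertices and vertex pairs can represent each side of a cut. This yields the $(1+\eps)$-approximation and the exact algorithm. Section~\ref{sec:apex} extends both to graphs that exclude an apex minor. The appendices prove two known tools in the form that we use.

\section{Preliminaries}
\label{sec:prelim}

Let $G=(V,E)$ be a connected, simple, undirected and unweighted graph with $n\ge4$ vertices. We write $d$ for its shortest path metric and set $\lambda=\lceil\log_2 n\rceil$. Throughout, $G$ has no $K_h$-minor for some constant $h\ge3$, so it has $O(n)$ edges. For planar graphs, $h=5$. All our algorithms are deterministic and use words of $O(\log n)$ bits.

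\subparagraph{Hyperbolicity.}
For vertices $x,y,a,b$, consider the three sums
\[
d(x,y)+d(a,b),\qquad d(x,a)+d(y,b),\qquad d(x,b)+d(y,a).
\]
The \emph{defect} $\Delta(x,y,a,b)$ is the largest sum minus the second largest. The \emph{hyperbolicity} of $G$ is $\delta=\frac12\max\Delta(x,y,a,b)$. The defect is symmetric in its arguments and vanishes when two of them coincide. We use one more property.

\begin{lemma}
\label{lem:lipschitz}
Adding the same number to all three sums leaves the defect unchanged. Changing each sum by at most $\gamma$ changes the defect by at most $2\gamma$.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, the largest and the second largest sum each change by at most $\gamma$.
\end{proof}

\subparagraph{Tree spanners.}
The \emph{stretch} of a spanning tree $T$ is the maximum of $d_T(u,v)$ over all edges $uv$ of the graph. The \emph{tree-length} of a graph is the least $\ell$ for which it has a tree decomposition in which any two vertices of a bag are at distance at most $\ell$. We combine two published results.

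\begin{theorem}[\cite{chepoi08} and \cite{dk}]
\label{thm:spanner}
A graph with $n$ vertices and hyperbolicity $\delta$ has tree-length $O((\delta+1)\log n)$. Given a connected graph with $m$ edges, one can compute in $O(m\log n)$ time a spanning tree of stretch $O(\ell\log n)$, where $\ell$ is the (unknown) tree-length.
\end{theorem}

We fix this spanning tree $T$ of $G$ and root it at a vertex $r$. We preprocess $T$ for constant-time lowest common ancestor and level ancestor queries~\cite{bender}, and compute its stretch
\begin{equation}
\label{eq:stretch}
t=O((\delta+1)\log^2 n).
\end{equation}

\subparagraph{Layouts and windows.}
Let $L$ be a tree whose inner nodes have degree three and whose leaves are the vertices of $G$. For a directed edge $e$ of $L$, we denote by $V_e$ the set of leaves on the side of its tail, and by $\bar e$ its reverse. Thus $V_{\bar e}=V\setminus V_e$.

\begin{definition}
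\label{def:layout}
Let $p\ge1$ and $\eta\ge0$ be integers. A \emph{$(p,\eta)$-layout} is such a tree $L$, with a \emph{window} $S_e=S_{\bar e}\subseteq V$ for every edge $e$, where:
\begin{enumerate}
\item every path in $G$ from $V_e$ to $V_{\bar e}$ contains a vertex of $S_e$,
\item any two vertices of $S_e$ are at distance at most $p(\eta+1)$, and
\item $S_e$ is the union of at most $p$ \emph{segments}, and any two vertices of a segment are at distance at most $\eta$.
\end{enumerate}
One vertex of each segment is its \emph{portal}. Windows are stored implicitly: we can list the portals of $S_e$, and the segments of $S_e$ that contain a given vertex, in $O(p)$ time.
\end{definition}

The portals form the compression of the window. We construct layouts through the following lemma.

\begin{lemma}
\label{lem:finish}
Let $Y$ be a tree, and let every vertex of $G$ be assigned to a node of $Y$. Suppose that every node $\tau$ has a set $S_\tau$ that satisfies properties 2 and 3 and is stored as above. Suppose further that $S_\tau$ contains the vertices assigned to $\tau$, and meets every path of $G$ whose ends are assigned to different components of $Y-\tau$. Then we obtain a $(p,\eta)$-layout in $O(n+|Y|)$ time.
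\end{lemma}
\begin{proof}
Attach every vertex as a new leaf to its node. Replace each node $\tau$ by a tree of maximum degree three, and give the window $S_\tau$ to the edges of this tree and to the edges that leave it. An edge of $Y$ takes the window of either end. An edge with window $S_\tau$ does not split the vertices assigned to one component of $Y-\tau$. Hence a path across its cut either has an end assigned to $\tau$ or joins two such components, and property 1 holds. Finally, repeatedly delete leaves that are not vertices of $G$ and suppress nodes of degree two. This creates no new cuts.
\end{proof}

\subparagraph{Distance oracles.}
A layout supports approximate distance queries with an additive error. Appendix~\ref{app:oracle} proves this by the standard method~\cite{thorup}.

\begin{theorem}
\label{thm:oracle}
Given a $(p,\eta)$-layout, we can build in $O(np\log n)$ time an oracle that returns, for any $x,y\in V$ and in $O(p\log n)$ time, an integer $d_o(x,y)$ with $d(x,y)\le d_o(x,y)\le d(x,y)+\eta$.
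\end{theorem}

As in~\cite{dhr}, we call $d_o$ the \emph{perceived} distance.

\subparagraph{Distance patterns.}
Excluding a minor limits the number of ways in which a vertex can see a set of portals. The following is a consequence of~\cite{lewn}. Appendix~\ref{app:patterns} gives a short proof through Voronoi diagrams.

\begin{theorem}
\label{thm:patterns}
Let $s_1,s_2,\dots$ be at most $p$ vertices at pairwise distance at most $p(\eta+1)$. As $x$ ranges over $V$, the vector with coordinates $\lfloor (d(x,s_i)-d(x,s_1))/(\eta+1)\rfloor$ takes $O(p^{2h-2})$ values.
\end{theorem}

\section{A layout with short windows}
\label{sec:layout}

In this section $G$ is planar, and we fix a plane embedding. Every edge outside $T$ closes a cycle of length at most $t+1$, and these cycles will provide our windows. To arrange them in a tree of bounded degree, we triangulate the faces. An arbitrary triangulation could create long cycles, so we choose the new edges with care. They are only used to build the layout, and never to measure distances.

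\begin{lemma}
\label{lem:triangulate}
In $O(n\log n)$ time we can extend $G$ to a plane multigraph $G^+$, possibly with loops, in which every face has three sides and every edge $uv$ satisfies $d_T(u,v)\le t$.
\end{lemma}
\begin{proof}
Consider a face with more than three corners. Let $v$ be a corner of maximum depth in $T$, and let $u$ and $u'$ be its two neighbouring corners. We draw the edge $uu'$ inside the face, which cuts off a triangle. By induction, $d_T(u,v)\le t$ and $d_T(u',v)\le t$. The four-point condition for the tree $T$ gives
\[
d_T(u,u')+d_T(r,v)\le\max\{d_T(u,v)+d_T(r,u'),\ d_T(u',v)+d_T(r,u)\}\le t+d_T(r,v).
\]
Hence $d_T(u,u')\le t$. We repeat this until all faces are triangles. It suffices to sort the corners of each original face by depth once.
\end{proof}

\begin{theorem}
\label{thm:planarlayout}
Let $G$ be planar, let $\eta\ge0$ be an integer and let $p=\lceil(3t+1)/(\eta+1)\rceil$. We can compute a $(p,\eta)$-layout of $G$ in $O(n\log n)$ time.
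\end{theorem}
\begin{proof}
The duals of the edges of $G^+$ outside $T$ form a spanning tree $Y$ of the dual graph, with $O(n)$ nodes. We assign each vertex to an incident triangle. For a triangle $\tau$, let $W_\tau$ be the closed walk that follows $T$ between the consecutive corners of $\tau$, and let $S_\tau$ be its vertex set. We check the conditions of Lemma~\ref{lem:finish}.

By Lemma~\ref{lem:triangulate}, the walk has at most $3t$ edges, which gives property 2. We cut it into at most $p$ segments of at most $\eta+1$ consecutive vertices, which gives property 3. The portal of a segment is its first vertex. Since $W_\tau$ consists of three paths of $T$, ancestor queries give the vertex at any position, and the positions of any vertex, in constant time.

The set $S_\tau$ contains the corners of $\tau$, and thus all vertices assigned to $\tau$. Each component of $Y-\tau$ is attached to $\tau$ through a side $uv$ of $\tau$ outside $T$. This side and the path from $u$ to $v$ in $T$ form a simple closed curve, all of whose vertices lie in $S_\tau$. The triangles of the component lie on one side of the curve, and all other triangles lie on the other side. A vertex lies on the curve or on the same side as its assigned triangle. Hence every path of $G$ between vertices assigned to different components meets $S_\tau$.
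\end{proof}

\section{A $(1+\eps)$-approximation for hyperbolicity}
\label{sec:approx}

We fix a $(p,\eta)$-layout and its oracle, and we write $w=p(\eta+1)$. We first approximate $\delta$ with an additive error of $O(\eta\log n)$. Afterwards we choose $\eta$.

\subparagraph{Signatures.}
Fix a directed edge $e$ with portals $s_1,s_2,\dots$. Distances to the window can be far larger than $w$, so we normalise them:
\[
\bar d(x,y)=d(x,y)-d(x,s_1)-d(y,s_1),\qquad \phi_x(i)=d(x,s_i)-d(x,s_1).
\]
Then $\bar d\le0$ and $|\phi_x(i)|\le w$. Replacing $d$ by $\bar d$ shifts the three sums of a quadruple by the same amount, so it preserves all defects.

\begin{definition}
An \emph{item} is a vertex of $V_e$ or an ordered pair of vertices of $V_e$. The \emph{signature} of a vertex $x$ is the vector $\phi_x$. The signature of a pair $(x,y)$ is the vector
\[
\bigl(\phi_x,\ \phi_y,\ \max\{\bar d(x,y),-4w\}\bigr).
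\]
The \emph{perceived signature} is defined in the same way from $d_o$. Two items of the same kind are \emph{similar} if their perceived signatures differ by at most $5\eta$ in every coordinate.
\end{definition}

By Theorem~\ref{thm:oracle}, a perceived signature differs from the true one by at most $2\eta$ in every coordinate. We show that similar items are almost interchangeable, and that few items are pairwise dissimilar.

\begin{lemma}
\label{lem:cross}
For $x\in V_e$ and $a\notin V_e$ we have $\bar d(x,a)\ge-2w$ and
\[
\bar d(x,a)\le\min_i\,\bigl(\phi_x(i)+\phi_a(i)\bigr)\le\bar d(x,a)+2\eta .
\]
\end{lemma}
\begin{proof}
A shortest path from $x$ to $a$ contains a vertex $v\in S_e$. Since $d(v,s_1)\le w$, we have $d(x,a)=d(x,v)+d(v,a)\ge d(x,s_1)+d(a,s_1)-2w$. Next, $d(x,s_i)+d(s_i,a)\ge d(x,a)$ for every $i$. For the portal of a segment that contains $v$, this sum is at most $d(x,a)+2\eta$. Subtracting $d(x,s_1)+d(a,s_1)$ proves the second claim.
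\end{proof}

\begin{lemma}
\label{lem:exchange}
Let $a,b,c\notin V_e$.
\begin{enumerate}
\item If $x$ and $x'$ are similar, then $|\Delta(x,a,b,c)-\Delta(x',a,b,c)|\le44\eta$.
\item If $(x,y)$ and $(x',y')$ are similar, then $|\Delta(x,y,a,b)-\Delta(x',y',a,b)|\le44\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The true signatures differ by at most $9\eta$ in every coordinate. By Lemma~\ref{lem:cross}, we have $|\bar d(x,z)-\bar d(x',z)|\le11\eta$ for all $z\notin V_e$. In the second case, the same holds for $y$ and $y'$.

In the first case, each of the three normalised sums changes by at most $11\eta$, and we apply Lemma~\ref{lem:lipschitz}.

In the second case, the sums $\bar d(x,a)+\bar d(y,b)$ and $\bar d(x,b)+\bar d(y,a)$ change by at most $22\eta$. Both are at least $-4w$ by Lemma~\ref{lem:cross}. In the third sum $\bar d(x,y)+\bar d(a,b)$, we may replace $\bar d(x,y)$ by $\max\{\bar d(x,y),-4w\}$ without affecting the defect. Indeed, if the replacement has an effect, then the third sum is at most $-4w$ both before and after it, because $\bar d(a,b)\le0$. It is then a smallest sum in both versions. The same applies to $(x',y')$. After the replacement, the third sums differ by at most $9\eta$, and we apply Lemma~\ref{lem:lipschitz}.
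\end{proof}

\begin{lemma}
\label{lem:few}
A set of pairwise dissimilar vertices has size $O(p^{2h-2})$. A set of pairwise dissimilar pairs has size $O(p^{4h-3})$.
\end{lemma}
\begin{proof}
The true signatures of dissimilar items differ by more than $\eta$ in some coordinate, and thus by at least $\eta+1$. They remain distinct when we divide all coordinates by $\eta+1$ and round down. By Theorem~\ref{thm:patterns}, a rounded vector $\phi_x$ takes $O(p^{2h-2})$ values. The last coordinate of a pair lies in $[-4w,0]$, so it takes at most $4p+1$ values after rounding.
\end{proof}

\subparagraph{Weighted representatives.}
We will keep one representative for each group of similar items. The layout may have depth $\Omega(n)$, so we must prevent an item from being replaced too often. To this end, every item carries a positive integer \emph{weight}.

The procedure $\Reduce_e$ receives a set of weighted items of one kind and scans them in order of non-increasing input weight. If the current item is similar to an item that was kept earlier, we discard it and add its weight to one such item. Otherwise, we keep it. The procedure has three properties:
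\begin{itemize}
\item the output items are pairwise dissimilar,
\item the total weight is preserved, and
\item an input item of weight $\mu$ is either kept with weight at least $\mu$, or is similar to an output item of weight at least $2\mu$.
\end{itemize}

\subparagraph{The high-level approach.}
For every directed edge $e$, in order of increasing $|V_e|$, we compute a set $R_1(e)$ of vertices and a set $R_2(e)$ of pairs. If the tail of $e$ is a leaf $v$, then $R_1(e)=\{v\}$ with weight one, and $R_2(e)$ is empty. Otherwise, let $f$ and $g$ be the other two edges at the tail of $e$, directed towards it. Then $V_e$ is the disjoint union of $V_f$ and $V_g$, and we set
\begin{align*}
R_1(e)&=\Reduce_e\bigl(R_1(f)\cup R_1(g)\bigr),\\
R_2(e)&=\Reduce_e\bigl(R_2(f)\cup R_2(g)\cup(R_1(f)\times R_1(g))\bigr).
\end{align*}
Every new pair in $R_1(f)\times R_1(g)$ receives weight one. By induction, the total weight of $R_1(e)$ is $|V_e|\le n$, and that of $R_2(e)$ is at most $\binom{|V_e|}{2}\le n^2$.

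\begin{lemma}
\label{lem:invariant}
The following holds for every directed edge $e$.
\begin{enumerate}
\item For every $x\in V_e$ there is an $x'\in R_1(e)$, of some weight $\mu$, such that for all $a,b,c\notin V_e$,
\[
|\Delta(x,a,b,c)-\Delta(x',a,b,c)|\le44\eta\log_2\mu .
\]
\item For all distinct $x,y\in V_e$ there is a pair $(x',y')\in R_2(e)$, of some weight $\mu$, such that for all $a,b\notin V_e$,
\[
|\Delta(x,y,a,b)-\Delta(x',y',a,b)|\le44\eta\,(2\lambda+\log_2\mu).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|V_e|$. The statement is trivial if the tail of $e$ is a leaf. Otherwise, we first find a suitable item in the input of $\Reduce_e$.

For a single vertex, or for two vertices that both lie in $V_f$ or both lie in $V_g$, the induction hypothesis provides one, since a vertex outside $V_e$ is also outside $V_f$ and $V_g$. By symmetry, the remaining case is $x\in V_f$ and $y\in V_g$. Let $x'\in R_1(f)$ and $y'\in R_1(g)$ be given by the first statement. We replace $x$ by $x'$, using $y,a,b\notin V_f$. We then replace $y$ by $y'$, using $x',a,b\notin V_g$. Each step changes the defect by at most $44\eta\lambda$. Thus the new pair $(x',y')$, of weight one, satisfies the second bound.

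If $\Reduce_e$ keeps our item, its weight does not decrease and the bound persists. Otherwise, we move to a similar item of at least twice the weight. By Lemma~\ref{lem:exchange} the error grows by at most $44\eta$, while the bound grows by at least $44\eta$.
\end{proof}

\begin{theorem}
\label{thm:additive}
Let $G$ have no $K_h$-minor. Given a $(p,\eta)$-layout, we can compute in $O(np^{8h-5}\log n)$ time four vertices and their exact defect $2\delta'$, where
\[
\delta-177\eta\lambda\le\delta'\le\delta .
\]
\end{theorem}
\begin{proof}
We build the oracle and compute all sets $R_1(e)$ and $R_2(e)$. For every edge $e$ and every element of $R_2(e)\times R_2(\bar e)$, we compute the defect of the four vertices from their perceived distances. We select a quadruple for which this value is largest, and compute its exact defect by three breadth-first searches. Clearly $\delta'\le\delta$.

Take four distinct vertices with defect $2\delta$. Since the inner nodes of $L$ have degree three, some edge $e$ separates two of them from the other two, say $x,y\in V_e$ and $a,b\in V_{\bar e}$. We apply Lemma~\ref{lem:invariant} to replace $(x,y)$ by a pair $(x',y')\in R_2(e)$. Since $x',y'\notin V_{\bar e}$, we may apply it again to replace $(a,b)$ by a pair in $R_2(\bar e)$. All weights are at most $n^2$, so each step loses at most $176\eta\lambda$. Hence we inspect a quadruple with defect at least $2\delta-352\eta\lambda$.

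Each perceived sum exceeds the true sum by an amount in $[0,2\eta]$. A perceived defect is therefore within $2\eta$ of the true defect. As $\lambda\ge2$, the selected quadruple has defect at least $2\delta-352\eta\lambda-4\eta\ge2\delta-354\eta\lambda$.

For the running time, note that $L$ has $O(n)$ edges. By Lemma~\ref{lem:few}, each call to $\Reduce_e$ receives $N=O(p^{4h-3})$ items. Their perceived signatures take $O(Np^2\log n)$ time to compute and $O(N^2p)$ time to compare. Inspecting the quadruples of one edge takes $O(N^2p\log n)$ time. This gives $O(p^{8h-5}\log n)$ time per edge.
\end{proof}

\noindent
It remains to find the right resolution $\eta$ without knowing $\delta$.

\begin{corollary}
\label{cor:planar}
Let $G$ be a planar graph with $n$ vertices and hyperbolicity $\delta$, and let $0<\eps\le1$. In $O(\eps^{-35}n\log^{106}n)$ time we can compute four vertices and their defect $2\delta'$, where $\delta'\le\delta\le(1+\eps)\delta'$. We can compute $\delta$ exactly in $O((\delta+1)^{35}n\log^{71}n)$ time.
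\end{corollary}
\begin{proof}
For the exact value, apply Theorems~\ref{thm:planarlayout} and~\ref{thm:additive} with $\eta=0$ and $h=5$. By~\eqref{eq:stretch}, we have $p=O((\delta+1)\log^2n)$.

For the approximation, we apply both theorems in rounds, with $\eta=2^i-1$ for $i=\lceil\log_2t\rceil,\dots,1,0$. We stop as soon as $177\eta\lambda\le\eps\delta'$, which holds at the latest for $\eta=0$. At that point $\delta\le\delta'+177\eta\lambda\le(1+\eps)\delta'$.

If $177\eta\lambda\le\eps\delta/2$, then $\delta'\ge\delta/2$ and we stop. Suppose that the last round has parameter $\eta$ and is not the first. The previous round had parameter $2\eta+1$ and did not stop, so $\eta+1>\eps\delta/(708\lambda)$. Together with $\eta+1\ge1$ and~\eqref{eq:stretch}, this gives
\begin{equation}
\label{eq:last}
1+\frac{t}{\eta+1}=O(\eps^{-1}\log^3n).
\end{equation}
The same bound is trivial for the first round. The values of $p$ grow geometrically, so the time bound of the last round dominates.
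\end{proof}

\section{Graphs that exclude an apex minor}
\label{sec:apex}

An \emph{apex graph} is a graph that becomes planar after deleting one vertex. In this section $G$ excludes a fixed apex graph $H$ as a minor, and we take $h=\max\{3,|V(H)|\}$. Hidden constants may depend on $H$. Graphs of bounded genus exclude some $K_{3,q}$, and graphs of bounded treewidth exclude some grid, so both classes qualify.

Theorem~\ref{thm:additive} still applies, but we need a different layout. We use two published results.

\begin{theorem}[Coudert, Ducoffe and Nisse~\cite{cdn}]
\label{thm:cdn}
For every apex graph $H$ there is a constant $c_H$ such that every connected $H$-minor-free graph of tree-length $\ell$ has treewidth at most $c_H\ell$.
\end{theorem}

\begin{theorem}[Fomin \etal~\cite{fomin}]
\label{thm:fomin}
Given a graph with $n$ vertices and an integer $k\ge1$, one can in $O(k^7n\log n)$ time either compute a tree decomposition of width $O(k^2)$, or conclude that the treewidth is at least $k$.
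\end{theorem}

\subparagraph{From small bags to short windows.}
The bags returned by Theorem~\ref{thm:fomin} are small, but their vertices may be far apart. We show that such bags can be split. The argument is related to the bound of~\cite{cdn} on the diameter of minimal separators.

\begin{lemma}
\label{lem:split}
Let $F$ be a graph with at most $n$ vertices and a spanning tree $T'$ of stretch at most $t'$. Given a tree decomposition of $F$ with $O(n)$ bags of size at most $k$, we can compute in $O(nk^2)$ time a tree decomposition with $O(nk)$ bags of size at most $k$, in which any two vertices of a bag are at distance at most $kt'$ in $T'$.
\end{lemma}
\begin{proof}
Between any two adjacent bags we insert their intersection, so that adjacent bags are nested. Two vertices are \emph{linked} if they share a bag and their distance in $T'$ is at most $t'$. Every edge of $F$ is a link. The \emph{clusters} of a bag are the connected components of the links inside it. They have size at most $k$ and diameter at most $kt'$ in $T'$, and we find them in $O(k^2)$ time per bag.

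Let $Y$ be the graph with a node for every cluster of every bag. For any two adjacent bags, we join each cluster of the smaller bag to the cluster of the larger bag that contains it. The nodes that contain a given vertex induce a connected subgraph of $Y$, and every edge of $F$ lies within a node. As $F$ is connected, so is $Y$. It remains to show that every edge $\alpha$ of $Y$ is a bridge, since then $Y$ is the desired decomposition.

Let $\alpha$ join a cluster $K$ of a bag $S$ to a cluster of an adjacent bag that contains $S$. The edge between these two bags splits all bags into \emph{left} and \emph{right} bags. A vertex is \emph{right} if it occurs only in right bags, and \emph{left} otherwise. A left vertex in a right bag belongs to $S$. We \emph{mark} every link between a vertex of $K$ and a right vertex.

Consider the cycle that a link outside $T'$ closes with $T'$. It has an even number of links between left and right vertices, and the left ends of these links lie in $S$. All vertices of the cycle are within distance $t'$ of each other in $T'$, so these left ends lie in a single cluster of $S$. Thus all or none of these links are marked. Such cycles generate the cycle space of the graph of links, so every cycle has an even number of marked links. Hence there is a colouring $\chi$ of the vertices with $0$ and $1$ that changes exactly across the marked links.

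We give the occurrence of a vertex $v$ in a bag the colour $1-\chi(v)$ if the bag is right and $v\in K$, and the colour $\chi(v)$ otherwise. In a left bag no link is marked. In a right bag, a link is marked if and only if exactly one of its ends is in $K$, because two linked vertices of $S$ lie in the same cluster of $S$. Therefore all occurrences in a cluster have the same colour, which we assign to its node. Adjacent nodes share a vertex. Their colours differ exactly when their bags are on different sides and this vertex is in $K$, that is, exactly at $\alpha$. So $\alpha$ is a bridge.
\end{proof}

\begin{theorem}
\label{thm:apexlayout}
Let $G$ exclude a fixed apex minor, let $\eta\ge0$ be an integer and let $q=1+t/(\eta+1)$. We can compute a $(p,\eta)$-layout with $p=O(q^3)$ in $q^{O(1)}n\log n$ time.
\end{theorem}
\begin{proof}
We first compress $T$. Let $\kappa=\lfloor\eta/2\rfloor+1$, and delete every edge of $T$ whose deeper end has a depth divisible by $\kappa$. We call the resulting components \emph{chunks}. Each has diameter at most $2(\kappa-1)\le\eta$. Contracting all chunks turns $G$ into an $H$-minor-free graph $F$, and $T$ into a spanning tree $T'$ of $F$. A path in $T$ with at most $t$ edges contains at most $t/\kappa+2$ deleted edges. So $T'$ has stretch at most $t'=\lfloor t/\kappa\rfloor+2=O(q)$.

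The balls of radius $t'$ in $T'$, arranged along $T'$, form a tree decomposition of $F$. Thus $F$ has tree-length at most $2t'$, and treewidth $O(q)$ by Theorem~\ref{thm:cdn}. Theorem~\ref{thm:fomin} gives a tree decomposition with bags of size at most $k=O(q^2)$. After merging nested adjacent bags, it has at most $n$ bags. We apply Lemma~\ref{lem:split} to obtain a decomposition $Y$.

For a node $\tau$ of $Y$, let $S_\tau$ be the union of the chunks in its bag, and let these chunks be its segments. Any two vertices of $S_\tau$ are joined by a path in $T$ that visits at most $kt'+1$ chunks. Hence properties 2 and 3 hold with $p=kt'+1$. We assign each vertex of $G$ to a node whose bag contains its chunk. Since $Y$ is a tree decomposition of $F$, the remaining conditions of Lemma~\ref{lem:finish} hold.
\end{proof}

\noindent
The proof of Corollary~\ref{cor:planar} has $O(\log n)$ rounds, and its bound~\eqref{eq:last} does not use planarity. Replacing Theorem~\ref{thm:planarlayout} by Theorem~\ref{thm:apexlayout} therefore gives our general result.

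\begin{corollary}
Fix an apex graph $H$. For an $H$-minor-free graph with $n$ vertices and $0<\eps\le1$, we can compute a $(1+\eps)$-approximation of its hyperbolicity $\delta$, with four witnessing vertices, in $n\cdot(\eps^{-1}\log n)^{O(1)}$ time. We can compute $\delta$ exactly in $n\cdot((\delta+1)\log n)^{O(1)}$ time. The exponents depend only on $H$.
\end{corollary}

\section{Concluding remarks}

We showed that the hyperbolicity of a planar graph can be approximated to any fixed precision in near-linear time. The exponents of $\log n$ and $1/\eps$ are large, and we did not optimise them. They stem mostly from the pattern count of Theorem~\ref{thm:patterns} and from comparing all pairs of representatives.

Three questions remain open. Our exact algorithm is truly subquadratic only when $\delta$ is at most a small power of $n$, and we do not know whether this restriction is needed. We rely on unit edge lengths, since Theorem~\ref{thm:spanner} fails for the vertex metric of a weighted graph. Finally, Theorem~\ref{thm:additive} holds for every excluded minor, but our layouts do not exist in that generality: a grid with one universal vertex has constant hyperbolicity and only large balanced separators.

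\appendix

\section{From a layout to a distance oracle}
\label{app:oracle}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
We split $L$ recursively. A subtree $K$ with $N\ge2$ nodes has an edge $e$ that leaves at least $(N-1)/3$ nodes on either side. We delete $e$ and recurse on both parts, so the recursion has depth $O(\log n)$.

Let $U_K$ be the set of vertices of $G$ among the nodes of $K$. For every segment $\Sigma$ of $S_e$, we run a breadth-first search in $G[U_K]$ from all vertices of $\Sigma\cap U_K$ simultaneously. We store the resulting distance $D_{K,\Sigma}(x)$, possibly infinite, for every $x\in U_K$. We find the sources by asking, for each vertex of $U_K$, which segments contain it. The sets $U_K$ on one level of the recursion are disjoint, so each level takes $O(np)$ time.

We set $d_o(x,x)=0$. For $x\ne y$, we let $d_o(x,y)$ be the minimum of $D_{K,\Sigma}(x)+\eta+D_{K,\Sigma}(y)$ over the $O(p\log n)$ choices of $K$ and $\Sigma$ with $x,y\in U_K$. Any two vertices of $\Sigma$ are at distance at most $\eta$, so $d_o(x,y)\ge d(x,y)$.

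Conversely, fix a shortest path from $x$ to $y$, and let $K$ be the deepest subtree in the recursion for which $U_K$ contains the whole path. The path has vertices on both sides of the edge $e$ that splits $K$, so it meets a segment $\Sigma$ of $S_e$. Then $D_{K,\Sigma}(x)+D_{K,\Sigma}(y)\le d(x,y)$.
\end{proof}

\section{Counting distance patterns with a Voronoi diagram}
\label{app:patterns}

The following argument goes back to Chepoi, Estellon and Vax\`es~\cite{cev}; see also~\cite{liparter,lewn}.

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Consider the $O(p^2)$ pairs $(s_i,\theta)$ with $\theta=j(\eta+1)$ for an integer $j\in[-p,p]$. To a vertex $x$ we associate the set of pairs for which $d(x,s_i)-\theta<d(x,s_1)$. This set determines the vector of $x$. A set system on $N$ elements that shatters no $h$ elements has $O(N^{h-1})$ sets~\cite{sauer}. It therefore suffices to show that no $h$ pairs are shattered.

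Suppose that $(u_1,\theta_1),\dots,(u_h,\theta_h)$ are shattered, and define $f_i(v)=d(v,u_i)-\theta_i$. We say that $i$ \emph{beats} $j$ at $v$ if $(f_i(v),i)$ is lexicographically smaller than $(f_j(v),j)$. The Voronoi cell $C_i$ consists of the vertices at which $i$ beats all other indices. Along a shortest path to $u_i$, the function $f_i$ decreases by one in every step, while $f_j$ decreases by at most one. So if $i$ beats $j$ at $v$, it also does so on every shortest path from $v$ to $u_i$.

By shattering, for each $i$ there is a vertex $x$ with $f_i(x)<d(x,s_1)\le f_k(x)$ for all $k\ne i$. Hence $C_i$ is non-empty. By the previous paragraph, it is connected and contains $u_i$.

Likewise, for $i\ne j$ there is a vertex $x$ at which both $i$ and $j$ beat all remaining indices. Say that $x\in C_i$. On a shortest path from $x$ to $u_j$, the index $j$ beats every $k\notin\{i,j\}$. This path therefore lies in $C_i\cup C_j$. It starts in $C_i$ and ends in $C_j$, so the two cells are adjacent. Contracting the cells yields a $K_h$-minor, a contradiction.
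\end{proof}

\end{document}
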